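# PERIODIC BOXCAR DECONVOLUTION: THE EXACT MINIMAX RISK FOR EVERY IRRATIONAL WIDTH

Claude

*Autonomous unpublished manuscript*

A periodic signal is averaged over a window of irrational half-width $a$ and observed in Gaussian white noise. Johnstone and Raimondo found the order of the minimax risk over hyperrectangles and ellipsoids for badly approximable $a$, and bounded it within logarithmic factors for almost all $a$. We determine the risk up to a factor $1+o(1)$ for every irrational $a$ and every degree of smoothness. When small divisors dominate, the leading constant is replaced by a continuous function on the space of planar lattices. For almost all $a$, integral tests give both envelopes of the risk. We also obtain rates for convolutions of several boxcars and for two-dimensional motion blur, a question left open by those authors.

## 1. Introduction

### 1.1. *Statement of problem and motivation*

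Let $f$ have period 2, and suppose that the data are

$$dY(t)=\Big(\frac1{2a}\int_{-a}^af(t-u)\,du\Big)dt+\epsilon\,dW(t),\qquad -1\le t\le1,$$

with $a>0$ irrational and known. In the trigonometric basis this becomes

$$y_k=r_k\theta_k+\epsilon z_k,\qquad r_k=\frac{\sin\pi ka}{\pi ka},\tag{1}$$

where the $z_k$ are independent standard normal. Following Johnstone and Raimondo (2004), hereafter JR, we take $k\ge1$ and estimate $\theta$ under squared $\ell_2$ loss over the *hyperrectangle* or the *ellipsoid*

$$\{\theta:|\theta_k|\le Ck^{-\sigma-1/2}\text{ for all }k\},\qquad \Big\{\theta:\sum k^{2\sigma}\theta_k^2\le C^2\Big\},\qquad\sigma>0.$$

Write $R_H$ and $R_E$ for the two minimax risks divided by $C^2$, and $R$ for either. Put $\tau=\sigma+\frac12$ for the hyperrectangle and $\tau=\sigma$ for the ellipsoid, and set

$$\delta=\frac{a\epsilon}C,\qquad \ell=\log\frac1\delta,\qquad r=\frac{\tau}{\tau+2},\qquad\bar r=\frac\sigma{\sigma+3/2}.$$

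We call the problem *resonant* if $r<\bar r$. This covers all ellipsoids, and the hyperrectangles with $\sigma>\frac32$.

For badly approximable (BA) $a$, Theorems 1 and 2 of JR give $R\asymp\delta^{2r}$ in the resonant case. They give $R_H\asymp\delta\ell$ at the "elbow" $\sigma=\frac32$, and $R_H\asymp\delta^{2\bar r}$ below it. The last rate also holds for almost all $a$. In the remaining cases JR show, for almost all $a$ and each $\eta>0$, that

$$R\ll\delta^{2r}\ell^{5+\eta},\qquad\text{while}\quad R\gg\delta^{2r}\ell^{2r}\ \text{ along a sequence}.\tag{2}$$

This leaves three questions.

(i) What is the risk for a given $a$, with no Diophantine hypothesis, and what is its leading constant?

(ii) What is the truth in (2), and how small can the risk become?

(iii) Can rates be found for a convolution of boxcars of different widths, or for motion blur in the plane? This is asked in Section 5.3 of JR.

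Later statistical work has mainly taken other directions. Johnstone, Kerkyacharian, Picard and Raimondo (2004) and Kerkyacharian, Picard and Raimondo (2007) give wavelet estimators that are adaptive up to logarithmic factors, for BA and for almost all widths respectively. De Canditiis and Pensky (2006) and Pensky and Sapatinas (2011) observe several boxcars in separate channels. Belomestny and Goldenshluger (2021) treat kernels with Fourier zeros on the line. We know of no earlier answer to (i)–(iii).

Several of our tools are borrowed. The division of frequencies into zones and blocks is that of JR. Isolating the multiples of a convergent denominator is standard for sums of reciprocals of fractional parts; see Beresnevich, Haynes and Velani (2020) and Borda (2023). The passage to lattices follows Dani (1985). Limit laws for other sums over rotations appear in Marklof (2000) and Sinai and Ulcigrai (2008).

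### 1.2. *Exact risk and degree of ill-posedness*

Theorems 1–3 answer (i). Two consecutive convergent denominators of $a$ determine the order of $R$, with constants depending only on $\sigma$. An asymptotic equivalent of $R$ is given in every case.

Theorem 4 answers (ii). In the resonant case, for almost all $a$, each $\eta>0$ and all small $\delta$,

$$\delta^{2r}\big(\ell\log^{1+\eta}\ell\big)^{-\gamma}\le R\le\delta^{2r}\big(\ell\log^{1+\eta}\ell\big)^{2r},\tag{3}$$

and both inequalities fail for $\eta=0$. Here

$$\gamma=\frac{\tau-2}{\tau+2}\ \text{ for hyperrectangles},\qquad\gamma=\frac{\sigma}{\sigma+2}\ \text{ for ellipsoids}.$$

Thus the exponent 5 in (2) can be lowered to $2r<2$, and no further. Moreover, at some arbitrarily small noise levels a typical width does better than any fixed BA width.

Theorem 5 addresses (iii). JR say that the degree of ill-posedness is $\alpha$ when the rate is $\epsilon^{2\sigma/(\sigma+1/2+\alpha)}$. Consider the convolution of boxcars of arbitrary half-widths $a_1,\dots,a_d$. Along the least favorable sequence of noise levels we find

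$$\alpha=\max\Big\{d,\ \frac\sigma\tau(d+w)-\frac12\Big\},$$

where $w\ge1$ is the multiplicative Diophantine exponent of $(a_1,\dots,a_d)$. For ellipsoids, almost every pair of widths has $\alpha=\frac52$. Almost every planar motion blur has rate $\epsilon^{2\sigma/(\sigma+3)}$, apart from a logarithmic factor whose upper envelope we determine.

REMARK 1. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$. The notation $A\ll B$ means $A\le cB$, $A\asymp B$ means $A\ll B\ll A$, and $A\sim B$ means $A/B\to1$. In Sections 2–6 the constants depend only on $\sigma$, unless a subscript indicates otherwise.

REMARK 2. If (1) is indexed by $\mathbb Z$, the orders are unchanged and $R_H$ is asymptotically doubled. Theorem 3 then holds, with the same proof, on using all lattice points with $x\ne0$ and replacing $x$ by $|x|$.

## 2. Preliminaries

### 2.1. *Continued fractions*

Let $q<q'$ be consecutive distinct denominators of convergents of $a$, and let $p$ be the integer nearest to $qa$. Then $p$ and $q$ are coprime, and

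$$\frac1{2q'}<\|qa\|<\frac1{q'},\qquad\|ka\|\ge\|qa\|\quad(1\le k<q').\tag{4}$$

The number $a$ is BA exactly when the ratios $q'/q$ are bounded.

Throughout, $g\ge1$ is a nondecreasing function. Khinchin's theorem states that, for almost all $a$, the inequality $k\|ka\|<1/g(\log k)$ has finitely or infinitely many solutions according as $\int^\infty dt/g(t)$ converges or diverges. See Khinchin (1992) for these facts.

Apply the theorem to constant multiples of $g(c\,\cdot)$, place each solution $k$ in an interval $[q,q')$, and use (4). For fixed $c>0$ and almost all $a$ this gives

$$\limsup_{q\to\infty}\frac{q'/q}{g(c\log q)}=\begin{cases}0,&\int^\infty dt/g(t)<\infty,\\ \infty,&\text{otherwise}.\end{cases}\tag{5}$$

In particular, $\log q'\sim\log q$ for almost all $a$.

### 2.2. *Minimax risk*

After rescaling we may take $C=1$ and observe $\theta_k+s_kz_k$, where

$$s_k=\frac{\pi\delta k}{|\sin\pi ka|},\qquad\frac{\delta k}{\|ka\|}\le s_k\le\frac\pi2\frac{\delta k}{\|ka\|}.$$

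Let $\rho(t,s)$ be the minimax risk for a normal mean in $[-t,t]$ when the standard deviation is $s$, with $\rho(t,\infty)=t^2$. This function is continuous, nondecreasing in each argument and homogeneous of degree two. It satisfies

$$\tfrac25\min(t^2,s^2)\le\rho(t,s)\le\min(t^2,s^2).$$

The minimax risk over a hyperrectangle with half-sides $t_k$ is $\sum\rho(t_k,s_k)$. For these facts see Donoho, Liu and MacGibbon (1990).

With $V(N)=\sum_{k\le N}s_k^2$, it follows that for all $N>0$

$$\tfrac25\min\{N^{-2\sigma},V(N)\}\le R_E\le N^{-2\sigma}+V(N).\tag{6}$$

For the upper bound, keep the observations with $k\le N$ and estimate the other coordinates by zero. For the lower bound, use the inscribed hyperrectangle with $t_k^2=s_k^2\min\{1,N^{-2\sigma}/V(N)\}$ for $k\le N$.

Two comparisons hold for hyperrectangles and ellipsoids on any countable index set.

(R1) Multiplying the noise levels by factors in $[1,\lambda]$ multiplies the risk by a factor in $[1,\lambda^2]$.

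(R2) If the index set is split in two, the risk lies between the maximum and the sum of the risks of the two parts.

For (R1), note that adding noise cannot help and that the parameter set contains its multiple by $1/\lambda$. For (R2), note that its coordinate sections and projections coincide.

### 2.3. *Two equidistribution lemmas*

Let $Q$ be a convergent denominator and $I$ a set of $Q$ consecutive integers. The Denjoy–Koksma inequality [Herman (1979), Chapter VI] states that, for $F$ of bounded variation on $\mathbb R/\mathbb Z$,

$$\Big|\sum_{k\in I}F(ka)-Q\int_0^1F\Big|\le\operatorname{Var}F.\tag{7}$$

LEMMA 1. *If $u\ge1/Q$, then $\sum_{k\in I}\min(1,u^2/\|ka\|^2)\asymp Q\min(1,u)$.*

PROOF. The function $\min(1,u^2/\|t\|^2)$ has variation at most 2 and integral between $\min(1,u)$ and $4\min(1,u)$. So (7) gives the upper bound, and also the lower bound $Q\min(1,u)-2$. Applied to an indicator, (7) shows that some $k\in I$ has $\|ka\|\le2/Q$. Hence the sum is also at least $\frac14$. □

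LEMMA 2. *Let $q<q'$ be consecutive denominators, and put $b=\delta q/\|qa\|$, so that $\delta qq'<b<2\delta qq'$.*

(a) *We have $s_{jq}\ge b$ for all $j\ge1$, and $s_{jq}\le(1+q^{-2})b$ when $jq\le q'/2$.*

(b) *If $0<X\le q'/2$, then $\sum_{k\le X,\ q\nmid k}s_k^2\ll\delta^2X^2(X+q)q$.*

PROOF. Always $\|jqa\|\le j\|qa\|$. If $jq\le q'/2$, equality holds and both sides are less than $1/(2q)$. Since $\pi t/\sin\pi t\le1+4t^2$ on $(0,\frac12]$, part (a) follows.

For $k\le q'/2$ we have $|ka-kp/q|<1/(2q)$. Thus $\|ka\|\ge\frac12\|kp/q\|$ when $q\nmid k$. Each complete set of nonzero residues modulo $q$ therefore contributes $O(q^2)$ to $\sum\|ka\|^{-2}$, which gives (b). □

In Sections 3–6 we assume $\delta\le1$ and put

$$T=\delta^{-1/(\tau+2)},\qquad M=\delta^{-1/(\sigma+3/2)}.$$

The consecutive denominators $q,q'$ are chosen so that $q\le T<q'$. Since $a$ is irrational, $q\to\infty$ as $\delta\to0$.

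## 3. Hyperrectangles

### 3.1. *Statement and outline*

Define

$$K_0=(\delta q)^{-1/(\tau+1)},\qquad K=\min(q',K_0),\qquad S=\sum_{j\ge1}\rho\big((jq)^{-\tau},b\big).$$

Then $T\le K\le M$. The term $S$ accounts for the multiples of $q$, which share essentially the same noise level $b$. Splitting the sum where $(jq)^{-\tau}=b$ gives

$$S\asymp\min\{q^{-2\tau},\ q^{-1}(\delta qq')^{2-1/\tau}\}.\tag{8}$$

We also need

$$G_1(x)=\int_0^1\rho\Big(x^{-\tau},\frac{\pi x}{\sin\pi t}\Big)dt,\qquad\kappa_\sigma=\int_0^\infty G_1(x)\,dx,\qquad\kappa=\int_{-\infty}^\infty\rho\Big(1,\frac1{|y|}\Big)dy.$$

The constant $\kappa_\sigma$ is finite when $\sigma<\frac32$.

THEOREM 1. *For every irrational $a$ and every $\delta\le1$,*

$$R_H\asymp S+\begin{cases}\delta^{2\bar r},&\sigma<\frac32,\\ \delta\log(2M/K),&\sigma=\frac32,\\ \delta\,(q')^{2-\tau},&\sigma>\frac32,\end{cases}\tag{9}$$

*with constants depending only on $\sigma$. Moreover, for every irrational $a$, as $\delta\to0$,*

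$$R_H\sim S+\begin{cases}\kappa_\sigma\delta^{2\bar r},&\sigma<\frac32,\\ \kappa\,\delta\log(M/K),&\sigma=\frac32.\end{cases}\tag{10}$$

The counterpart of (10) for $\sigma>\frac32$ is Theorem 3. The proof below shows that the frequencies above $K$ can be replaced by an integral, and that well below $K$ only the multiples of $q$ matter.

REMARK 3. Let $\sigma<\frac32$. As $T$ runs through $[q,q')$, the first entry in (8), divided by $\delta^{2\bar r}$, increases, and the second decreases. They meet at $\delta=q^{-1-\tau}/q'$, so the maximum of $S/\delta^{2\bar r}$ has order $(q')^{2\bar r}/q$. Hence $R_H\sim\kappa_\sigma\delta^{2\bar r}$ if and only if $(q')^{2\bar r}=o(q)$. As $2\bar r<1$, this condition holds for BA and for almost all $a$.

### 3.2. *Proof of Theorem 1*

Put $u_x=\delta x^{1+\tau}$. Then $R_H=\sum\rho_k$, where

$$\rho_k=\rho(k^{-\tau},s_k)\asymp k^{-2\tau}\min(1,u_k^2/\|ka\|^2).$$

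Let $Q=q'$ if $K=q'$, and $Q=q$ otherwise. In both cases

$$q\le Q\le K,\qquad qu_K\le1\le Qu_K.$$

Define

$$G(x)=\int_0^1\rho\Big(x^{-\tau},\frac{\pi\delta x}{\sin\pi t}\Big)dt\asymp x^{-2\tau}\min(1,u_x),$$

$$B=\int_K^\infty G(x)\,dx\asymp\delta\int_K^{2M}x^{1-\tau}dx,$$

$$D=\delta K_0^{2-\tau}=q^{-1}K_0^{1-2\tau}=\delta^{2\bar r}q^{(\tau-2)/(\tau+1)}.$$

*The high zone.* Divide $[K,\infty)$ into intervals of length $Q$. On each of them $x$ varies by a factor of at most 2, and $u_x\ge1/Q$. Lemma 1 gives $\sum_{k\ge K}\rho_k\asymp B$.

*The transition zone.* Fix $L\ge1$. The interval $(K/2,LK)$ is covered by $O_L(K/Q)$ blocks of length $Q$. Lemma 1 with $u=u_K$ gives

$$\sum_{K/2<k<LK}\rho_k\ll_LK^{1-2\tau}u_K=\delta K^{2-\tau}.\tag{11}$$

*The low zone.* By Lemma 2(b),

$$\sum_{k\le K/2,\ q\nmid k}\rho_k\ll\delta^2K^3q\le\delta K^{2-\tau}.\tag{12}$$

By Lemma 2(a), the multiples of $q$ up to $K/2$ contribute $O(S)$, while all the multiples together contribute at least $S$.

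*The order.* Since $\delta K^{2-\tau}\ll B$, these bounds give $R_H\asymp S+B$. This is (9) for $\tau\le2$.

For $\tau>2$ we have $B\asymp\delta K^{2-\tau}$, which gives (9) when $K=q'$. If $K=K_0<q'$, then $\delta qq'>K_0^{-\tau}$. So (8) gives $S\gg D\asymp B$, and $D\ge\delta(q')^{2-\tau}$. Thus (9) holds in this case too. We record that

$$R_H/\delta^{2\bar r}\gg D/\delta^{2\bar r}\to\infty\qquad(\sigma>\tfrac32).\tag{13}$$

*The constant.* Now let $\tau\le2$. Then $\delta K^{2-\tau}\le D$. Also $D=o(B)$, because $q\to\infty$ and $M/K\ge q^{1/(\tau+1)}$.

The terms of $S$ with $jq>K/2$ have sum $O(D)$. If $K=K_0$, this follows on bounding each by $(jq)^{-2\tau}$. If $K=q'$, then $\delta qq'\le K_0^{-\tau}$, and the whole of $S$ is $O(D)$ by (8). Lemma 2(a) now shows that the multiples of $q$ up to $K/2$ contribute $(1+O(q^{-2}))S+O(D)$.

Divide $[LK,\infty)$ into intervals of length $Q$. As $x$ runs over one of them, $\rho(x^{-\tau},\pi\delta x/|\sin\pi t|)$ changes by a factor $1+O(1/L)$, by monotonicity and homogeneity. Freeze $x$ and apply (7) in the variable $t$. The error is at most $2x^{-2\tau}$, whereas

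$$QG(x)\gg x^{-2\tau}\min(q,L).$$

Combining this with (11), (12) and $\int_K^{LK}G\ll_LD$, we obtain

$$R_H=\big(1+O(1/L+1/q)\big)(S+B)+O_L(D).$$

Letting $\delta\to0$ and then $L\to\infty$ gives $R_H\sim S+B$.

Finally, homogeneity gives $B=\delta^{2\bar r}\int_{K/M}^\infty G_1$, and $K/M\to0$. This proves (10) for $\tau<2$. For $\tau=2$, substitute $t=x^3y$ in the integral for $G_1$, taken over $(-\frac12,\frac12)$ with $|\sin\pi t|$. Dominated convergence gives $G_1(x)\sim\kappa/x$ as $x\to0$, and (10) follows. □

## 4. Ellipsoids

THEOREM 2. *Let $N$ be the median of the three numbers*

$$q,\qquad N_0=\big(\delta^2q(q')^2\big)^{-1/(2\sigma+1)},\qquad q'.$$

*For every irrational $a$ and every $\delta\le1$, we have $R_E\asymp N^{-2\sigma}$, with constants depending only on $\sigma$.*

*Upper bound.* Apply (6) at $N/2$. If $N=q$, there is no multiple of $q$ below $N/2$, and Lemma 2 gives $V(N/2)\ll\delta^2q^4\le q^{-2\sigma}$. Otherwise $q<N\le N_0$, and

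$$V(N/2)\ll\delta^2N^3q+(N/q)b^2\ll\delta^2Nq(q')^2\le N^{-2\sigma}.$$

*Lower bound.* If $N=q'$, then $V(N)\ge s_{q'}^2\ge\delta^2(q')^4\ge N^{-2\sigma}$. Otherwise $N\ge\max(q,N_0)$, and

$$V(N)\ge\lfloor N/q\rfloor b^2\ge\tfrac12\delta^2Nq(q')^2\ge\tfrac12N^{-2\sigma}.$$

In either case (6) completes the proof. □

Both $q$ and $\min(N_0,q')$ are at most $(\delta^2q)^{-1/(2\sigma+3)}$. Hence so is $N$, and

$$R_E/\delta^{2\bar r}\gg q^{\bar r}\to\infty.\tag{14}$$

## 5. The exact risk in the resonant case

For a lattice $\Lambda\subset\mathbb R^2$ of covolume one, consider the observations

$$\theta_v+\frac x{|y|}z_v,\qquad v=(x,y)\in\Lambda,\ x>0.$$

Let $\Phi(\Lambda)$ be the minimax risk under the constraint $|\theta_v|\le x^{-\tau}$ in the hyperrectangle case, or $\sum x^{2\tau}\theta_v^2\le1$ in the ellipsoid case. In the first case,

$$\Phi(\Lambda)=\sum_{(x,y)\in\Lambda,\ x>0}\rho(x^{-\tau},x/|y|).$$

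The function $\Phi$ does not involve $a$, $\epsilon$ or $C$. These enter only through the lattice

$$\Lambda_{a,T}=\{(k/T,\ T(ka-h)):k,h\in\mathbb Z\}.$$

THEOREM 3. *In the resonant case, $\Phi$ is finite, positive and continuous on the space of lattices of covolume one. For every irrational $a$,*

$$R\sim\delta^{2r}\,\Phi(\Lambda_{a,T})\qquad\text{as }\delta\to0.$$

PROOF. The properties of $\Phi$ are proved in the Appendix. Put $R'=\delta^{2r}\Phi(\Lambda_{a,T})$. By scaling, $R'$ is the minimax risk of the experiment indexed by pairs $(k,h)$ with $k\ge1$, in which the constraint has weights $k^\tau$ and the noise levels are

$$s_{kh}=\delta k/|ka-h|.$$

Fix $0<\eta<\frac12$. Let $R_\eta$ be the risk of the original experiment restricted to $\|ka\|\le\eta$. Let $R'_\eta$ be that of the new experiment restricted to $|ka-h|\le\eta$. The two index sets are in bijection, and corresponding noise levels satisfy $1\le s_k/s_{kh}\le\pi\eta/\sin\pi\eta$. By (R1),

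$$R'_\eta\le R_\eta\le(\pi\eta/\sin\pi\eta)^2R'_\eta.\tag{15}$$

In both experiments, the discarded coordinates with a given $k$ have total variance $O_\eta(\delta^2k^2)$. Those with $k\le M$ therefore cost $O_\eta(\delta^2M^3)=O_\eta(\delta^{2\bar r})$.

Those with $k>M$ can be estimated by zero at cost $O(M^{-2\sigma})=O(\delta^{2\bar r})$, except in the new experiment with the hyperrectangle constraint. There $\tau>2$, and the cost is at most

$$\sum_{k>M}\sum_{h\in\mathbb Z}\min(k^{-2\tau},s_{kh}^2)\ll\sum_{k>M}\delta k^{1-\tau}\ll\delta^{2\bar r}.$$

By (R2), $R=R_\eta+O_\eta(\delta^{2\bar r})$ and $R'=R'_\eta+O_\eta(\delta^{2\bar r})$. These errors are $o(R)$ by (13) and (14). Use (15), let $\delta\to0$, and then let $\eta\to0$. □

REMARK 4. As $\log T$ increases, $\Lambda_{a,T}$ follows the geodesic flow on $SL_2(\mathbb R)/SL_2(\mathbb Z)$, so classical facts about that flow apply. For a quadratic irrational the orbit is asymptotic to a periodic one. Hence $R/\delta^{2r}$ is asymptotic to a continuous periodic function of $\ell$. For almost all $a$ the orbit is equidistributed. Hence, with $\ell$ uniform on $[0,L]$ and $L\to\infty$, the ratio $R/\delta^{2r}$ converges in law to $\Phi(\Lambda)$ for a Haar-random lattice $\Lambda$.

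## 6. Almost all widths

THEOREM 4. (a) *In the resonant case, for every irrational $a$ and all consecutive denominators $q<q'$,*

$$\sup_{q\le T<q'}\frac R{\delta^{2r}}\asymp\Big(\frac{q'}q\Big)^{2r},\qquad\inf_{q\le T<q'}\frac R{\delta^{2r}}\asymp\Big(\frac{q'}q\Big)^{-\gamma}.$$

*In particular, $R/\delta^{2r}$ is bounded above if and only if it is bounded away from zero, if and only if $a$ is BA.*

(b) *In the resonant case, for almost all $a$,*

$$\left(\limsup_{\delta\to0}\frac R{\delta^{2r}g(\ell)^{2r}},\ \ \liminf_{\delta\to0}\frac R{\delta^{2r}g(\ell)^{-\gamma}}\right)=\begin{cases}(0,\infty),&\int^\infty dt/g(t)<\infty,\\(\infty,0),&\text{otherwise}.\end{cases}$$

(c) *For hyperrectangles with $\sigma=\frac32$ and almost all $a$, the statement about the upper limit in* (b) *remains true, and $\liminf R_H/(\delta\ell)=\kappa/12$. For BA $a$, we have $R_H\sim\kappa\delta\ell/12$.*

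PROOF. Put $A=q'/q$, $x=q/T$ and $y=T/q'$, so that $xy=1/A$. Theorems 1 and 2 become

$$R_H/\delta^{2r}\asymp\min\{x^{-2\tau},\ x^{1-1/\tau}y^{-2+1/\tau}\}+y^{\tau-2},$$

$$R_E/\delta^{2r}\asymp\operatorname{median}\{x^{-2\tau},\ (x/y^2)^{2\tau/(2\tau+1)},\ y^{2\tau}\}.$$

In each line, as $T$ increases, the first of the three terms increases and is at least 1. The second decreases. The third increases and is at most 1.

The supremum therefore has the order of the value at which the first two terms meet. This happens at $y=x^{1+\tau}$, and the value is $A^{2r}$. The infimum has the order of the value at which the last two meet. This happens at $x=y^{1+\tau}$ for hyperrectangles and at $x=y^{2\tau+3}$ for ellipsoids, and the value is $A^{-\gamma}$. This proves (a).

For almost all $a$ and all large $q$, we have $\log q\le\ell\le2(\tau+2)\log q$ throughout $q\le T<q'$. Part (b) follows from (a) and (5), using $c=1$ in the convergent case and $c=2(\tau+2)$ in the divergent case.

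For (c), both BA and almost all $a$ have $\log q\sim\log q'\sim\ell/4$. Since $\log M=\ell/3$, formula (10) reads

$$R_H\sim S+\kappa\delta\ell/12.$$

The calculation above gives $\sup_{q\le T<q'}S/\delta\asymp A$, and $S\ll\delta$ at $T=q$. Finally, convergence of $\int^\infty dt/g$ implies $\ell=o(g(\ell))$. All the assertions follow. □

Taking $g(t)=t\log^{1+\eta}t$ for large $t$ gives (3).

## 7. Several boxcars and motion blur

### 7.1. *Statement*

Let $\Xi=(\xi_1,\dots,\xi_d)$ be nonzero vectors in $\mathbb R^m$. Averaging successively over the segments $[-\xi_i,\xi_i]$ leads to model (1) with

$$r_k=\prod_{i=1}^d\frac{\sin\pi\xi_i\cdot k}{\pi\xi_i\cdot k},\qquad k\in\mathbb Z^m\setminus\{0\}.$$

The two kernels in the question of JR have $(m,d)=(1,2)$ and $(m,d)=(2,1)$.

We use the hyperrectangle $|\theta_k|\le|k|^{-\tau}$ with $\tau=\sigma+m/2$, and the ellipsoid $\sum|k|^{2\tau}\theta_k^2\le1$ with $\tau=\sigma$. In this section,

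$$\ell=\log\frac1\epsilon,\qquad r(w)=\frac\tau{\tau+d+w},\qquad\bar r=\frac\sigma{\sigma+d+m/2},\qquad\Pi(k)=\prod_{i=1}^d\|\xi_i\cdot k\|.$$

Let $w(\Xi)$ be the supremum of those $w$ for which $\Pi(k)\le|k|^{-w}$ infinitely often. Dirichlet's theorem gives $w(\Xi)\ge m$. The Borel–Cantelli lemma gives equality for almost all $\Xi$.

THEOREM 5. (a) *If $m=1$ and $\Xi$ is arbitrary, or if $w(\Xi)=m$, then*

$$\liminf_{\epsilon\to0}\frac{\log R}{2\log\epsilon}=\min\{\bar r,\ r(w(\Xi))\}.$$

(b) *For hyperrectangles with $\sigma<d+m/2$ and almost all $\Xi$,*

$$R_H\sim\epsilon^{2\bar r}\int_{\mathbb R^m}\int_{[0,1]^d}\rho\Big(|x|^{-\tau},\prod_{i=1}^d\frac{\pi|\xi_i\cdot x|}{\sin\pi t_i}\Big)dt\,dx.$$

(c) *For all other hyperrectangles, for all ellipsoids, and for almost all $\Xi$,*

$$\limsup_{\epsilon\to0}\frac R{(\epsilon g(\ell))^{2r(m)}}=\begin{cases}0,&\int^\infty t^{d-1}\,dt/g(t)<\infty,\\\infty,&\text{otherwise}.\end{cases}$$

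By Schmidt (1970), both kernels of JR have $w(\Xi)=m$ whenever the two entries of $\Xi$ are algebraic and, together with 1, linearly independent over $\mathbb Q$. So (a) covers explicit examples such as $(\sqrt2,\sqrt3)$.

### 7.2. *Proof of Theorem 5*

Constants may now depend on $\Xi$, $m$ and $d$. Write $\Xi k=(\xi_i\cdot k)_{i\le d}$, $M=\epsilon^{-1/(\tau+d)}$ and $\bar s_k=\epsilon|k|^d/\Pi(k)$. The noise levels $s_k=\epsilon/|r_k|$ satisfy $s_k\ll\bar s_k$.

Call a closed cone *admissible* if it has interior points and meets the hyperplanes $\xi_i^\perp$ only at 0. On such a cone $s_k\asymp\bar s_k$. Using a single coordinate $k$ in the cone, we obtain

$$\Pi(k)\le\psi\quad\Longrightarrow\quad R\gg|k|^{-2\tau}\ \text{ at }\ \epsilon=\psi|k|^{-\tau-d}.\tag{16}$$

Summing over the part of the cone with $|k|\ge M$ gives $R_H\gg\epsilon^{2\bar r}$.

*Upper bound in* (a). We may assume $w(\Xi)<\infty$. Fix $w(\Xi)<w_1<w_2$. For $j\in\{0,1,\dots\}^d$, put $|j|=\sum j_i$ and

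$$U_j=\{t:\|t_i\|\le2^{-j_i}\text{ for all }i\}.$$

The difference of two points $k$ with $\Xi k\in U_j$ has $\Pi\le2^{d-|j|}$. Such points, which include 0, are therefore separated by $\gg2^{|j|/w_1}$. So the number of nonzero ones with $|k|\le X$ is $O(X^m2^{-m|j|/w_1})$.

Each $k\neq0$ has $\Xi k\in U_j$ for some $j$ with $2^{-|j|}\asymp\Pi(k)$. With $\beta=m/w_2<1$, summation over $j$ gives

$$\sum_{0<|k|\le X}\Pi(k)^{-\beta}\ll X^m.\tag{17}$$

As $\beta<2$, it follows that $\sum_{0<|k|\le X}\Pi(k)^{-2}\ll X^{2w_2}$. For $N=\epsilon^{-1/(\tau+d+w_2)}$, the total variance of the frequencies $|k|\le N$ is thus $O(N^{-2\tau})$. Hence $R_E\ll\epsilon^{2r(w_2)}$.

For hyperrectangles, (17) and $\min(1,z^2)\le z^\beta$ show that the shell $X\le|k|<2X$ contributes

$$\ll X^{m-2\tau}\min\{1,(\epsilon X^{\tau+d})^\beta\}.\tag{18}$$

This equals $\epsilon^{2r(w_2)}$ at $X=N$ and $\epsilon^{2\bar r}$ at $X=M$. It is monotone in between, and decays geometrically over the dyadic shells beyond $M$. Hence $R_H\ll\ell(\epsilon^{2r(w_2)}+\epsilon^{2\bar r})$. Now let $w_2\downarrow w(\Xi)$.

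*Lower bound in* (a). For $m=1$ the whole line is admissible, and the result follows from (16) and $R_H\gg\epsilon^{2\bar r}$.

If $w(\Xi)=m$, we must find good approximations inside an admissible cone. Consider the lattice

$$\{(k/N,\ N^{m/d}(\Xi k-h)):k\in\mathbb Z^m,\ h\in\mathbb Z^d\},$$

which has covolume one. A nonzero vector of length $\mu<1$ has $0<|k|\le N$ and $\Pi(k)\le\mu^dN^{-m}$. Hence $\mu\ge N^{-o(1)}$. By Minkowski's second theorem, the covering radius $\varrho$ is $N^{o(1)}$.

Fix a unit vector $e$ interior to an admissible cone and a large constant $L$. A lattice point within distance $\varrho$ of $(L\varrho e,0)$ has $k$ in the cone, $|k|=N^{1+o(1)}$ and $\Pi(k)\le N^{-m+o(1)}$. Now apply (16).

*Proof of* (b). Here $\tau<m+d$, and we may take $\beta$ so close to 1 that $m-2\tau+\beta(\tau+d)>0$. By (18), the frequencies outside $M/L\le|k|\le LM$ contribute $O(L^{-c}\epsilon^{2\bar r})$ for some $c>0$.

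Inside this annulus the $k$th term is $M^{-2\tau}F(k/M,\Xi k)$, where $F$ is the periodic extension in $t$ of the integrand in (b). It is bounded and almost everywhere continuous there. For almost all $\Xi$, no nontrivial integer combination of the $\xi_i$ lies in $\mathbb Z^m$. Weyl's criterion then shows that the pairs $(k/M,\Xi k\bmod1)$ become equidistributed. Let $\epsilon\to0$ and then $L\to\infty$.

*Divergence in* (c). Put $c=\tau+d+m+1$ and $\psi(k)=|k|^{-m}/(Lg(c\log|k|))$, with $L$ a positive integer. We claim that, for almost all $\Xi$, there is an admissible cone in which $\Pi(k)\le\psi(k)$ infinitely often for every $L$.

For $m=1$ this is the theorem of Gallagher (1962): if $\psi$ is nonincreasing and $\sum\psi(k)\log^{d-1}k=\infty$, then $\prod\|ka_i\|<\psi(k)$ infinitely often for almost all $(a_i)$.

For $m\ge2$, take $\Xi$ uniform modulo 1, and let $k$ run over the primitive vectors of an open cone contained in an open half-space. The events $\Pi(k)\le\psi(k)$ are pairwise independent. Their probabilities are $\gg\psi(k)\log^{d-1}|k|$ and have divergent sum, so infinitely many occur almost surely. Apply this to a countable base of cones to obtain the claim.

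Since $w(\Xi)=m$ almost everywhere, the large solutions have $\psi(k)\ge|k|^{-m-1}$. The noise level in (16) then has $\ell\le c\log|k|$, so that $R\gg(L\epsilon g(\ell))^{2r(m)}$. As $L$ is arbitrary, the upper limit is infinite.

*Convergence in* (c). Take $\Xi$ uniform on a unit cube. Fix $\eta>0$, and put

$$\epsilon=e^{-n},\qquad\lambda=\lambda_n=\min\{\eta g(n),n^{d+1}\}.$$

Then $\sum n^{d-1}/\lambda_n<\infty$, and monotonicity gives $\lambda_n/n^d\to\infty$. Because $R$ is monotone in $\epsilon$, it suffices to prove that almost surely

$$R\ll(\epsilon\lambda)^{2r(m)}\quad\text{for all large }n,\tag{19}$$

with a constant independent of $\eta$.

For each $k\ne0$, the point $\Xi k$ is uniform modulo 1. Therefore

$$\mathbb E\min(1,u^2/\Pi(k)^2)\ll u\log^{d-1}(2+1/u).\tag{20}$$

Let $N=(\epsilon\lambda)^{-1/(\tau+d+m)}$, so that $N^{-2\tau}=(\epsilon\lambda)^{2r(m)}$. Markov's inequality and (20), with $u=\epsilon N^{\tau+d}=N^{-m}/\lambda$, give

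$$\mathbb P\Big(\sum_{0<|k|\le N}\bar s_k^2>N^{-2\tau}\Big)\le\sum_{0<|k|\le N}\mathbb E\min(1,N^{2\tau}\bar s_k^2)\ll\frac{n^{d-1}}\lambda.$$

The Borel–Cantelli lemma proves (19) for ellipsoids. For hyperrectangles with $\tau>m+d$, (20) also gives

$$\mathbb E\sum_{|k|>N}\min(|k|^{-2\tau},\bar s_k^2)\ll n^{d-1}\epsilon N^{m+d-\tau}=N^{-2\tau}\frac{n^{d-1}}\lambda,$$

and (19) follows in the same way. The elbow $\tau=m+d$ needs a second moment and is treated in the Appendix. □

## 8. Discussion

### 8.1. *Linear and adaptive estimation*

For BA widths in the resonant case, a single frequency can carry a fixed fraction of the risk. This has two consequences. Let $R_L$ be the minimax risk among rules $\hat\theta_k=c_ky_k/r_k$, and take $C=1$.

PROPOSITION 1. *Let $a$ be BA in the resonant case of model* (1).

(a) *We have $\liminf_{\delta\to0}R_L/R>1$.*

(b) *If an estimator has risk at most $\delta^{2r+\eta}$ at $\theta=0$, for some fixed $\eta>0$, then its maximum risk is $\gg(\delta^2\ell)^r$ for small $\delta$.*

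PROOF. Constants may depend on $a$ and $\eta$. The convergent denominators $k$ have bounded ratios and satisfy $s_k\asymp\delta k^2$.

(a) Our upper bounds are attained by linear rules, so $R_L\asymp R\asymp T^{-2\tau}$. A linear rule with maximum risk $O(T^{-2\tau})$ has $|1-c_k|\ll(k/T)^\tau$, by its bias at a one-coordinate signal. Hence $c_k\ge\frac12$ at some denominator $k\asymp T$, where $s_k\asymp k^{-\tau}$.

The event $|\hat\theta_k|>2k^{-\tau}$ then has probability bounded below, uniformly in $\theta$. Truncating $\hat\theta_k$ to $[-k^{-\tau},k^{-\tau}]$ never increases the loss, and reduces it by at least $k^{-2\tau}$ on this event. Thus $R_L-R\gg T^{-2\tau}$.

(b) We use the constrained risk argument of Brown and Low (1996). Choose a denominator $k\asymp(\delta^2\ell)^{-1/(2\tau+4)}$ with $k^{-2\tau}\le\eta\ell s_k^2/2$. Let $\theta$ have the single nonzero entry $\theta_k=k^{-\tau}$. By the Cauchy–Schwarz inequality,

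$$(\mathbb E_\theta\hat\theta_k)^2\le e^{\theta_k^2/s_k^2}\,\mathbb E_0\hat\theta_k^2\le\delta^{2r+\eta/2}=o(\theta_k^2).$$

The squared bias is therefore $(1+o(1))\theta_k^2\asymp(\delta^2\ell)^r$. □

Part (a) shows that the asymptotic minimaxity of linear rules, familiar from Pinsker (1980), fails here. Part (b) shows that no estimator attains the minimax rate for two different resonant values of $\sigma$. The adaptation to $\sigma$ suggested in Section 5.3 of JR must therefore cost a logarithmic factor in this range.

### 8.2. *Remaining questions*

Like the bounded normal mean risk $\rho$, the function $\Phi$ is not given in closed form. The Appendix reduces it, to any prescribed accuracy, to a finite-dimensional minimax problem.

Theorem 5 is less complete than the results for one boxcar. We have not found the lower envelope in part (c), nor the rate when $m\ge2$ and $w(\Xi)>m$.

## APPENDIX

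PROOF OF THE PROPERTIES OF $\Phi$. Positivity follows by considering one coordinate. Let $\Lambda$ range over a compact set of lattices. Nonzero vectors then have length $\gg1$, and every unit square contains $O(1)$ lattice points.

For large $L$, put $W_L=[1/L,L]\times[-L^4,L^4]$. The points with $x>0$ outside $W_L$ fall into three groups.

- Those with $x<1/L$ have $|y|\gg1$, so their total variance is $O(L^{-2})$.
- Those with $x\le L$ and $|y|>L^4$ have total variance $O(L^{-1})$.
- Those with $x>L$ cost at most $L^{-2\sigma}$ for ellipsoids. For hyperrectangles they cost at most $\sum\min(x^{-2\tau},x^2/y^2)\ll L^{2-\tau}$.

By (R2), $\Phi$ is finite and is the locally uniform limit of the risks $\Phi_L$ of the finite experiments indexed by $\Lambda\cap W_L$.

Given $\Lambda_0$, choose $L$ so that $\Lambda_0$ misses the boundary of $W_L$. Near $\Lambda_0$, the points of $\Lambda\cap W_L$ move continuously. Write $\theta_v=x^{-\tau}\vartheta_v$, so that $\vartheta$ ranges over a fixed cube or ball. The data are equivalent to independent $N(|y|x^{-1-\tau}\vartheta_v,1)$ variables, and the loss is $\sum x^{-2\tau}(\hat\vartheta_v-\vartheta_v)^2$.

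We may assume $|\hat\vartheta_v|\le1$, so the loss is bounded. Both the loss and the law of the data, in total variation, depend continuously on the points, uniformly in $\vartheta$ and $\hat\vartheta$. Hence $\Phi_L$ is continuous at $\Lambda_0$. Since $L$ can be taken arbitrarily large, so is $\Phi$. □

PROOF OF (19) WHEN $\tau=m+d$. Here $2r(m)=1$. The case $m=d=1$ of Theorem 5(c) is contained in Theorem 4(c), so we exclude it.

The events $\Pi(k)<|k|^{-m}/\lambda_{\lceil\log|k|\rceil}$, for $|k|>1$, have summable probabilities. Hence, almost surely, for all large $n$,

$$\Pi(k)\ge|k|^{-m}/\lambda\qquad(0<|k|\le2M).$$

The frequencies $|k|>M$ contribute $O(\epsilon)$ to $R_H$. For $X\le M$ a power of 2 and an integer $J\ge0$, put

$$v=\epsilon X^{2\tau},\qquad\mu=X^m2^{-J},\qquad\nu_{X,J}=\sum_{|j|=J}\#\{k:X\le|k|<2X,\ \Xi k\in U_j\}.$$

If $|k|\asymp X$ and $\Pi(k)\asymp2^{-J}$, then $\min(|k|^{-2\tau},\bar s_k^2)\asymp\epsilon\mu^{-1}\min(\mu/v,v/\mu)$. Thus, for large $n$, we have $R_H\ll\epsilon(1+Z)$, where

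$$Z=\sum_{X,J:\ \mu\ge2^{-m}/\lambda}\mu^{-1}\min(\mu/v,v/\mu)\,\nu_{X,J}.$$

In this sum $J\ll n$. We claim that

$$\mathbb E\nu_{X,J}\ll\mu n^{d-1},\qquad\operatorname{Var}\nu_{X,J}\ll\mu n^{d-1}.\tag{21}$$

Granting this, sum first over $J$ to get $\mathbb EZ\ll n^d=o(\lambda)$. For the standard deviation use the triangle inequality, and sum first over $X$ with $\mu$ fixed. Since $v$ is geometric in $\log X$ and $\mu$ runs over powers of 2,

$$(\operatorname{Var}Z)^{1/2}\ll n^{(d-1)/2}\sum_{\mu\ge2^{-m}/\lambda}\mu^{-1/2}\ll(n^{d-1}\lambda)^{1/2}.$$

Chebyshev's inequality gives $\mathbb P(Z>\lambda)\ll n^{d-1}/\lambda$, and (19) follows by Borel–Cantelli.

It remains to prove (21). The bound on the mean is immediate. If $k$ and $k'$ are not parallel, then $\Xi k$ and $\Xi k'$ are independent modulo 1. Otherwise write $k=he$ and $k'=h'e$, with $e\in\mathbb Z^m$, $h\ge1$ and $\gcd(h,h')=1$. Within the shell, $|h'|\asymp h\le2X$, and there are $O(h(X/h)^m)$ such pairs for each $h$.

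Given $\xi_i\cdot k$ modulo 1, the variable $\xi_i\cdot k'$ is uniform on a coset of $h^{-1}\mathbb Z/\mathbb Z$. The same holds with the roles reversed and $|h'|$ in place of $h$. Therefore

$$\mathbb P\big(\|\xi_i\cdot k\|\le2^{-j_i},\ \|\xi_i\cdot k'\|\le2^{-j_i'}\big)$$

exceeds the product of the two marginal probabilities by at most $O(h^{-1}2^{-\max(j_i,j_i')})$.

Multiply over $i$, subtract the product of the marginals, and sum over $j,j'$. The covariance contributed by the pair $(k,k')$ is at most a constant times

$$2^{-J}\sum_{\emptyset\ne I\subset\{1,\dots,d\}}h^{-|I|}\sum_{|j|=|j'|=J}\ \prod_{i\in I}2^{-|j_i-j_i'|/2}\prod_{i\notin I}2^{-(j_i+j_i')/2}\ll2^{-J}\sum_{i=1}^dh^{-i}n^{i-1}.$$

For the last step, sum freely over $j'$, and note that fixing $(j_i)_{i\notin I}$ leaves $O(n^{|I|-1})$ choices of $j$. Consequently

$$\operatorname{Var}\nu_{X,J}\ll\mu\sum_{i=1}^dn^{i-1}\sum_{h\le2X}h^{1-m-i}.$$

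The inner sum is bounded unless $m=i=1$. In that case it is $O(n)$, and $d\ge2$. This proves (21). □
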